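\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title[Volume sampling on contact Carnot groups]{Random walks with volume sampling on contact Carnot groups: a short proof and a correction}
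\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that geodesic random walks with volume sampling on a contact Carnot group converge to a diffusion, for every smooth volume and every sampling ratio. The law of a step is read off the horizontal projection of the geodesics by the Gauss lemma, and the generator follows from one Taylor expansion on a fixed compact set. This limit theorem is due to Agrachev, Boscain, Neel and Rizzi. Their formula for the generator, however, is not correct in the stated generality. We prove the theorem under the original hypotheses with corrected coefficients, identify a modified walk for which the original formula always holds, and show that the corrections are necessary. Their criterion for self-adjointness remains true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G=\R^{2d+1}$ be a contact Carnot group, with orthonormal frame $X_1,\ldots,X_{2d}$ and singular values $\alpha_1\le\dots\le\alpha_d$. The unit-speed geodesics leaving a point form a non-compact cylinder, so a geodesic random walk cannot choose among them uniformly. Agrachev, Boscain, Neel and Rizzi \cite{ABNR} proposed to let a volume $\omega=e^h\mathcal P$ make the choice, where $\mathcal P$ is Popp's volume. A geodesic of length $\eps$ is weighted by the area that $\omega$ induces on the wave front at time $c\eps$, for a fixed ratio $c\in(0,1]$. Their main result \cite[Thm.~14]{ABNR}\footnote{All references to \cite{ABNR} are to the arXiv version, where the theorem is stated in Section~4.4 and proved in Section~6.2.} says that the parabolic scaling limit of these walks is generated by
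\begin{equation}\label{eq:printed}
\bar L_{\omega,c}=\sum_{i=1}^d\bar\sigma_i(c)\,\Delta_i+2c\sum_{i=1}^d\bar\sigma_i(c)\grad_i(h),
\end{equation}
with explicit constants $\bar\sigma_i(c)$, recalled in \eqref{eq:sigmabar}. Here and below
\[
\Delta_i:=X_{2i-1}^2+X_{2i}^2,\qquad \grad_i(h):=X_{2i-1}(h)X_{2i-1}+X_{2i}(h)X_{2i}.
\]

Our aim is a simpler proof of this limit theorem. It turns out that \emph{the statement is false as printed}: the walks do converge, but the coefficients in \eqref{eq:printed} need two corrections.
\begin{itemize}
\item The last step of the proof in \cite{ABNR} treats the horizontal displacement at time $c\eps$ as $c$ times the displacement at time $\eps$. This is right for Riemannian geodesics in normal coordinates. Here a typical step has curvature of order $1/\eps$, and the drift changes, already on the three-dimensional Heisenberg group.
\item The density of a step is the absolute value of a sum of $d$ terms, which is replaced in \cite{ABNR} by the sum of the absolute values. The two differ unless all the $\alpha_i$ are equal.
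\end{itemize}
Theorem~\ref{t:main} gives the correct limit, for all $d$, $\alpha_i$, $h$ and $c$. Its proof also yields exactly \eqref{eq:printed}, in the same generality, for the walk in which these two replacements are made by definition (Corollary~\ref{c:printed}). Proposition~\ref{p:differ} shows that each replacement does change the limit. Table~\ref{tab} summarizes the outcome.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|}\hline
Walk & Coefficient of $\Delta_i$ & Coefficient of $\grad_i(h)$\\ \hline
Volume sampling, general case & $\sigma_i$ & $2c\,\tau_i$\\
Volume sampling, $c=1/2$ or $c=1$ & $\sigma_i$ & $2c\,\sigma_i$\\
Volume sampling, $\alpha_1=\dots=\alpha_d$ & $\bar\sigma_i$ & $2c\,\tau_i$\\
Modified weight \eqref{eq:modified}, general case & $\bar\sigma_i$ & $2c\,\bar\sigma_i$\\ \hline
\end{tabular}
\medskip
\caption{The limit generators. The constants $\sigma_i,\tau_i$ are defined in \eqref{eq:constants}.}\label{tab}
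\end{table}

The argument of \cite{ABNR}, which is the only earlier one we know, starts from the full exponential map and imports its Jacobian determinant from \cite{ABB,Rizzi}. It bounds a Taylor remainder by a polynomial in the vertical momentum, through a calculation that is omitted there. It then integrates products of quadratic forms over a sphere, and finally passes from $h=0$ to general $h$. We replace these steps by three observations.
\begin{itemize}
\item By the Gauss lemma, the area of the front can be computed from its horizontal projection. The vertical coordinate of the geodesics is never calculated.
\item After dilation, all steps lie in one compact set, whatever their vertical momentum. The ordinary Taylor formula is therefore uniform.
\item By symmetry, the covariance of the horizontal positions at two times is scalar on each of the $d$ coordinate planes. At times $(1,1)$ it gives the symbol, and at times $(c,1)$ the drift.
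\end{itemize}
The whole proof is Section~\ref{s:mainproof}. Beyond Hamilton's equations, it quotes only the Stroock--Varadhan theorem on Markov chains in $\R^n$, which turns convergence of generators into convergence of laws.

Several of these ideas are old. The rescaling of the vertical momentum and the cancellation of odd terms are already in \cite{ABNR}, and the Gauss lemma is standard \cite{book}. Dilating and expanding to second order is the usual approach to central limit theorems on nilpotent groups, see \cite{CR}. The arguments closest to ours compute the asymptotic mean value Laplacian in this way: see Minne and Tewodrose \cite[Prop.~2.1]{MT} for the Heisenberg group, and Baudoin, Junn\'e and Tewodrose \cite[Sec.~2]{BJT} for Carnot groups. The latter also use isometries to show that a covariance is scalar, and express the drift caused by a density through second moments. Both papers average over metric balls, so neither geodesics past their cut time nor a second time along the geodesic occur. For other geodesic walks, defined by choosing a complement to the distribution, see \cite{BNR,GL}.

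Section~\ref{s:conv} recalls the convergence criterion. The results are stated in Section~\ref{s:results} and proved in Section~\ref{s:proofs}. An inequality needed only for the self-adjointness criterion is left to Appendix~\ref{a:sign}.

\section{Convergence of Markov chains}\label{s:conv}

We give $C([0,\infty),\R^n)$ the topology of uniform convergence on bounded intervals. This is the compact-open topology, so it is the same for all distances inducing the usual topology of $\R^n$, including the sub-Riemannian ones. We write $L^\eps\to L$ if $L^\eps\phi\to L\phi$ locally uniformly for each smooth $\phi$.

\begin{theorem}[{\cite[Lemma 11.2.1 and Thm.~11.2.3]{SV}}]\label{t:SV}
Let $L$ be a second-order operator on $\R^n$ with continuous coefficients, non-negative symbol and no zeroth-order term. Assume that its martingale problem has exactly one solution on $C([0,\infty),\R^n)$ from each point. Let $\Pi_\delta$ be Markov kernels such that $\delta^{-1}(\Pi_\delta\phi-\phi)\to L\phi$ locally uniformly as $\delta\to0$, for all $\phi\in C_c^\infty(\R^n)$. Then the chain with kernel $\Pi_\delta$ and time step $\delta$, started at $q$ and interpolated linearly, converges in law to the solution started at $q$.
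\end{theorem}

Our limit operators are sums of squares of smooth vector fields plus a smooth drift. The associated stochastic differential equations have locally Lipschitz coefficients, so the assumption on $L$ holds as soon as the diffusion does not explode. Non-explosion is a standing assumption in \cite[Sec.~2]{ABNR}, and we make it too whenever we speak of convergence of laws.

\section{Geodesic random walks on contact Carnot groups}\label{s:results}

\subsection{The group and its geodesics}

Fix $0<\alpha_1\le\dots\le\alpha_d$, and let
\[
A=\diag(\alpha_1J,\ldots,\alpha_dJ),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The group $G=\R^{2d}\times\R$ has product, dilations and left-invariant orthonormal frame
\begin{gather*}
(x,z)\star(x',z')=(x+x',\,z+z'+\tfrac12x^*Ax'),\qquad D_\eps(x,z)=(\eps x,\eps^2z),\\
X_a=\partial_{x_a}-\tfrac12(Ax)_a\partial_z,\qquad a=1,\ldots,2d.
\end{gather*}
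Left translations preserve the sub-Riemannian distance, and $D_\eps$ multiplies it by $\eps$. Popp's volume $\mathcal P$ is a constant multiple of the Lebesgue one, and is left-invariant. For $v\in\R^{2d}$ we write $X_v=\sum_av_aX_a$ and $v=(v^1,\ldots,v^d)$, with $v^i\in\R^2$.

A covector $\lambda$ has components $p_a=\langle\lambda,X_a\rangle$ and $y=\langle\lambda,\partial_z\rangle$, and the Hamiltonian is $H=\frac12\|p\|^2$. The unit covectors at any point thus form the cylinder $\Lambda=\mS^{2d-1}\times\R$. We denote by $d\Omega$ the uniform probability on $\mS^{2d-1}$, and we set throughout
\[
\theta_i:=\alpha_iy/2.
\]
Hamilton's equations give $\dot y=0$ and $\dot p=-yAp$. Hence the geodesic from $q$ with initial covector $(p,y)\in\Lambda$ is $\exp_q(t;p,y)=q\star\gamma(t)$, where $\gamma(t)=(x(t),z(t))$ solves
\begin{equation}\label{eq:ode}
\dot x=e^{-tyA}p,\qquad \dot z=\tfrac12x^*A\dot x,\qquad \gamma(0)=0.
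\end{equation}
With $\sinc\theta=\sin\theta/\theta$, two immediate consequences are
\begin{gather}
x^i(t)=t\sinc(t\theta_i)\,e^{-t\theta_iJ}p^i,\label{eq:x}\\
\exp_q(\eps t;p,y/\eps)=q\star D_\eps\gamma(t).\label{eq:scaling}
\end{gather}

\subsection{The walk with volume sampling and its limit}

\begin{definition}[{\cite[Sec.~4.3]{ABNR}}]\label{d:walk}
Let $\omega$ be a smooth volume and $c\in(0,1]$. For $t>0$, let $\mu_q^t$ be the probability on $\Lambda$ proportional to
\[
\big|\exp_q(t;\cdot)^*\iota_{V}\omega\big|,\qquad V=\partial_t\exp_q(t;\cdot).
\]
At each step, the \emph{walk with volume sampling} draws $\lambda$ from $\mu_q^{c\eps}$, where $q$ is its current position. It then runs along $\exp_q(\cdot\,;\lambda)$ for length $\eps$, at constant speed, in time $\delta=\eps^2/(4d)$. We denote by $P^\eps_{\omega,c}$ its law from a fixed starting point, and set
\[
(L^\eps_{\omega,c}\phi)(q):=\frac{4d}{\eps^2}\int_\Lambda\big[\phi(\exp_q(\eps;\lambda))-\phi(q)\big]\,\mu_q^{c\eps}(d\lambda).
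\]
\end{definition}

The limit is expressed through the functions
\begin{equation}\label{eq:g}
g_i(y):=\frac{\theta_i\cot\theta_i-1}{y^2}\prod_{j=1}^d\sinc^2\theta_j,\qquad g(p,y):=\sum_{i=1}^dg_i(y)\|p^i\|^2.
\end{equation}
The singularities of $g_i$ are removable, and $g_i$ is even and $O(|y|^{-2d-1})$ at infinity. Let $\nu_c$ be the probability on $\Lambda$ proportional to $|g(p,cy)|\,d\Omega\,dy$, and let $\E$ be its expectation. Define
\begin{equation}\label{eq:constants}
\begin{aligned}
\sigma_i(c)&:=d\cdot\E\big[\|p^i\|^2\sinc^2\theta_i\big],\\
\tau_i(c)&:=d\cdot\E\big[\|p^i\|^2\sinc(\theta_i)\sinc(c\theta_i)\cos((1-c)\theta_i)\big].
\end{aligned}
\end{equation}

\begin{theorem}\label{t:main}
Let $G$ be a contact Carnot group, $\omega=e^h\mathcal P$ with $h\in C^\infty(G)$, and $c\in(0,1]$. As $\eps\to0$ we have $L^\eps_{\omega,c}\to L_{\omega,c}$, where
\[
L_{\omega,c}=\sum_{i=1}^d\sigma_i(c)\,\Delta_i+2c\sum_{i=1}^d\tau_i(c)\grad_i(h).
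\]
If the diffusion generated by $L_{\omega,c}$ does not explode, then $P^\eps_{\omega,c}$ converges weakly to its law.
\end{theorem}

\subsection{Comparison with the original formula}

Our $g_i$ are those of \cite{ABNR} divided by $4\prod_j\alpha_j^2$. This factor cancels in the constants of \eqref{eq:printed}, which are
\begin{equation}\label{eq:sigmabar}
\bar\sigma_i(c):=\frac{cd}{(d+1)\sum_{\ell=1}^d\int_\R|g_\ell(y)|\,dy}\sum_{\ell=1}^d(1+\delta_{\ell i})\int_\R|g_\ell(cy)|\sinc^2\theta_i\,dy.
\end{equation}
They correspond to the weight $\bar g(p,y):=\sum_\ell|g_\ell(y)|\,\|p^\ell\|^2$ in place of $|g(p,y)|$.

\begin{cor}\label{c:printed}
In the setting of Theorem~\ref{t:main}, the following hold.
\begin{itemize}
\item[(i)] If $c=1/2$ or $c=1$, then $\tau_i=\sigma_i$. If $\alpha_1=\alpha_d$, then $\sigma_i=\bar\sigma_i$. In particular, on Heisenberg groups $L_{\omega,c}=\bar L_{\omega,c}$ when $c\in\{1/2,1\}$ or $h$ is constant.
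\item[(ii)] In Definition~\ref{d:walk}, replace $\mu_q^{c\eps}$ by the probability proportional to
\begin{equation}\label{eq:modified}
e^{c\,h(\exp_q(\eps;p,y))}\,\bar g(p,c\eps y)\,d\Omega\,dy.
\end{equation}
Then both conclusions of Theorem~\ref{t:main} hold with limit $\bar L_{\omega,c}$, for all $G$, $h$ and $c$.
\end{itemize}
\end{cor}

\begin{prop}\label{p:differ}
For every contact Carnot group and all sufficiently small $c>0$,
\[
\tau_i(c)<\sigma_i(c),\qquad\text{and, if }\alpha_1<\alpha_d,\qquad\bar\sigma_i(c)<\sigma_i(c).
\]
For such $c$, therefore, $L_{\omega,c}=\bar L_{\omega,c}$ only if $\alpha_1=\alpha_d$ and $h$ is constant.
\end{prop}

\begin{example}
On the three-dimensional Heisenberg group, take $h=\phi=x_1$. By \eqref{eq:rescaled} below,
\[
(L^\eps_{\omega,c}\phi)(0)=\frac4\eps\,\frac{\E[x_1(1)e^{\eps x_1(c)}]}{\E[e^{\eps x_1(c)}]}\longrightarrow4\,\E[x_1(1)x_1(c)]=2c\,\tau_1(c).
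\]
Formula \eqref{eq:printed} predicts $4c\,\E[x_1(1)^2]=2c\,\sigma_1(c)$, which is strictly larger for small $c$.
\end{example}

\subsection{The divergence form}

Let $\grad':=\sum_i\sigma_i(c)\grad_i$. This is the horizontal gradient of the metric for which the fields $\sqrt{\sigma_i}X_{2i-1}$, $\sqrt{\sigma_i}X_{2i}$ are orthonormal. The criterion deduced from \eqref{eq:printed} in \cite[Sec.~4.4.1]{ABNR} survives the correction.

\begin{cor}\label{c:sym}
We have
\begin{equation}\label{eq:div}
L_{\omega,c}=\dive_\omega\circ\grad'+\sum_{i=1}^d\big(2c\,\tau_i(c)-\sigma_i(c)\big)\grad_i(h).
\end{equation}
On the domain $C_c^\infty(G)\subset L^2(G,\omega)$, this operator is essentially self-adjoint exactly when $c=1/2$ or $h$ is constant.
\end{cor}

\section{Proof of the results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{s:mainproof}

We first find the law of a step.

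\begin{lemma}\label{l:density}
The measure $\mu_q^t$ is well defined, and proportional to $e^{h(\exp_q(t;p,y))}|g(p,ty)|\,d\Omega\,dy$.
\end{lemma}

\begin{proof}
The stated density is integrable, because $h$ is bounded on the ball of radius $t$ about $q$. The factor $e^h$ comes out of the pull-back, so by left-invariance we may take $q=0$ and $\omega=dx_1\wedge\dots\wedge dx_{2d}\wedge dz$. Let $F=\exp_0(t;\cdot):\Lambda\to G$, and let $\lambda(t)$ be the covector of the geodesic at time $t$.

The Gauss lemma says that $\lambda(t)$ annihilates the image of $dF$. Indeed, the tautological one-form of $T^*G$ vanishes on $\Lambda\subset T_0^*G$, and its Lie derivative along the Hamiltonian flow is $dH$, which vanishes on $\{2H=1\}$. Since $\langle\lambda(t),\dot\gamma(t)\rangle=1$, the vector $\partial_z-y\dot\gamma(t)$ lies in the hyperplane $\ker\lambda(t)$ as well. A volume form vanishes on $2d+1$ vectors of a hyperplane, so
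\[
y\,F^*\iota_{\dot\gamma(t)}\omega=F^*\iota_{\partial_z}\omega=F^*(dx_1\wedge\dots\wedge dx_{2d}).
\]

It remains to find the Jacobian of $(p,y)\mapsto x(t)=B(y)p$, where $B$ is the block-diagonal matrix in \eqref{eq:x}. For $y$ outside a discrete set, $B^{-1}B'$ has blocks
\[
y^{-1}\big[(t\theta_i\cot(t\theta_i)-1)\mathbb I-t\theta_iJ\big].
\]
If $v_1,\ldots,v_{2d-1}$ is an orthonormal basis of $p^\perp$, the Jacobian is therefore
\[
\det(Bv_1,\ldots,Bv_{2d-1},B'p)=\pm\det B\;\langle p,B^{-1}B'p\rangle=\pm\,y\,t^{2d+2}g(p,ty),
\]
because $J$ is skew and $\det B=t^{2d}\prod_j\sinc^2(t\theta_j)$. Dividing by $y$ proves the lemma.
\end{proof}

\emph{Rescaling.} Apply the lemma with $t=c\eps$, replace $y$ by $y/\eps$, and use \eqref{eq:scaling}. This gives the exact formula
\begin{equation}\label{eq:rescaled}
(L^\eps_{\omega,c}\phi)(q)=\frac{4d}{\eps^2}\,\frac{\E\big[\big(\phi(q\star D_\eps\gamma(1))-\phi(q)\big)W\big]}{\E[W]},\qquad W:=e^{h(q\star D_\eps\gamma(c))-h(q)},
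\end{equation}
in which the law of $\gamma$ depends neither on $q$ nor on $\eps$. Since $\|\dot x\|=1$ in \eqref{eq:ode}, every arc $\gamma([0,1])$ lies in the compact convex set $K:=\{\|x\|\le1,\ |z|\le\alpha_d\}$.

\emph{Symmetry.} The measure $\nu_c$ is invariant under a rotation of any one $p^i$, which rotates $x^i(t)$ in the same way. It is also invariant under $(p,y)\mapsto(Rp,-y)$, where $R=\diag(1,-1,\ldots,1,-1)$. As $RA=-AR$, this map sends the solution $(x,z)$ of \eqref{eq:ode} to $(Rx,-z)$. Hence
\begin{equation}\label{eq:first}
\E[x(1)]=0,\qquad\E[z(1)]=0.
\end{equation}
Moreover, the matrix $\E[x(t)x(1)^*]$ commutes with all these rotations and with $R$. It is thus block-diagonal with scalar $2\times2$ blocks. The trace of the $i$-th block is $\E\langle x^i(t),x^i(1)\rangle$, so \eqref{eq:x} and \eqref{eq:constants} show that
\begin{equation}\label{eq:second}
\E[x^i(1)x^j(1)^*]=\delta_{ij}\frac{\sigma_i}{2d}\,\mathbb I,\qquad
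\E[x^i(c)x^j(1)^*]=\delta_{ij}\frac{c\,\tau_i}{2d}\,\mathbb I.
\end{equation}

\emph{Expansion.} The line $s\mapsto q\star(sv,0)$ is an integral curve of $X_v$. Taylor's formula at the origin for $\phi(q\star\cdot)$ and $h(q\star\cdot)$ therefore reads
\begin{align*}
\phi(q\star D_\eps\gamma(1))-\phi(q)&=\eps X_{x(1)}\phi+\eps^2\big(z(1)\partial_z\phi+\tfrac12X_{x(1)}^2\phi\big)+O(\eps^3),\\
W&=1+\eps X_{x(c)}h+O(\eps^2),
\end{align*}
with all derivatives taken at $q$. As $\gamma(1),\gamma(c)\in K$, the errors are uniform for $(p,y)\in\Lambda$ and $q$ in a compact set. Insert these expansions in \eqref{eq:rescaled}. By \eqref{eq:first} and then \eqref{eq:second},
\[
L^\eps_{\omega,c}\phi=4d\,\E\Big[\tfrac12X_{x(1)}^2\phi+(X_{x(c)}h)(X_{x(1)}\phi)\Big]+O(\eps)=L_{\omega,c}\phi+O(\eps),
\]
locally uniformly on $G$.

\emph{Convergence of laws.} By Theorem~\ref{t:SV}, the linear interpolation of the positions at times $0,\delta,2\delta,\ldots$ converges in law to the diffusion. Left translations are affine, so a step from $q$ and its chord both lie in the convex set $q\star D_\eps K$. This set has sub-Riemannian diameter $\eps\diam K$. The walk thus stays within $\eps\diam K$ of the linear interpolation at all times, and has the same limit.\qed

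\begin{rmk}[Minimizing geodesics]
In \cite[Sec.~4.5]{ABNR} the walk is also restricted to geodesics that minimize up to length $\eps$. After rescaling, this is the condition $|y|\le2\pi/\alpha_d$, see \cite{ABB,Rizzi}. It is independent of $\eps$ and respects both symmetries. The same proof then gives Theorem~\ref{t:main} for that walk, with $\nu_c$ conditioned on $\{|y|\le2\pi/\alpha_d\}$.
\end{rmk}

\subsection{Proof of Corollary \ref{c:printed}}

Write a standard Gaussian vector $\xi\in\R^{2d}$ as $\|\xi\|p$, with $p$ uniform and independent of $\|\xi\|$. The $\|\xi^i\|^2$ are independent exponential variables, and comparing moments gives
\[
\int\|p^\ell\|^2d\Omega=\frac1d,\qquad\int\|p^i\|^2\|p^\ell\|^2d\Omega=\frac{1+\delta_{\ell i}}{d(d+1)}.
\]
So, if $|g|$ is replaced by $\bar g$ in the definition of $\nu_c$, the constant $\sigma_i$ of \eqref{eq:constants} becomes \eqref{eq:sigmabar}.

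If $\alpha_1=\alpha_d$, all the $g_\ell$ coincide and $|g|=\bar g$. If $c\in\{1/2,1\}$, then $\sinc(c\theta)\cos((1-c)\theta)=\sinc\theta$. This proves (i).

For the walk in (ii), formula \eqref{eq:rescaled} holds with $\bar g$ in place of $|g|$ and with
\[
W=e^{c(h(q\star D_\eps\gamma(1))-h(q))}=1+\eps X_{c\,x(1)}h+O(\eps^2).
\]
The weight $\bar g$ has the same symmetries as $|g|$. The rest of Section~\ref{s:mainproof} applies with $c\,x(1)$ in place of $x(c)$, and gives \eqref{eq:printed}.\qed

\subsection{Proof of Proposition \ref{p:differ}}

Set
\[
\psi(\theta):=\frac{3(\sin\theta-\theta\cos\theta)}{\theta^3}=3\int_0^1s^2\sinc(s\theta)\,ds.
\]
Then $|\psi|\le1=\psi(0)$, and \eqref{eq:g} factors as
\begin{equation}\label{eq:factor}
g_\ell(y)=-\frac{\alpha_\ell^2}{12}\,\psi(\theta_\ell)\sinc(\theta_\ell)\prod_{j\ne\ell}\sinc^2\theta_j.
\end{equation}
In particular $|g(p,y)|\le\bar g(p,y)\le\bar g(p,0)=|g(p,0)|$. Fix $i$, let $N=\int_\Lambda|g|\,d\Omega\,dy$, and define
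\begin{equation}\label{eq:S}
w(u):=\frac{2d}{\alpha_iN}\int\|p^i\|^2\,|g(p,2u/\alpha_i)|\,d\Omega,\qquad S(r):=\int_\R w(u)\frac{\sin^2(ru)}{u^2}\,du.
\end{equation}
The function $w$ is independent of $c$, integrable and locally Lipschitz, and $0\le w\le w(0)\neq0$.

By \eqref{eq:x}, the substitution $u=c\theta_i$ gives $d\cdot\E\|x^i(t)\|^2=c^2S(t/c)$. Also $\|x^i(1)-x^i(c)\|=\|x^i(1-c)\|$ by \eqref{eq:ode}. Polarization now yields
\begin{equation}\label{eq:polar}
\sigma_i(c)=c^2S(1/c),\qquad2c\,\tau_i(c)=c^2\big[S(1/c)+S(1)-S(1/c-1)\big].
\end{equation}
The derivative $S'(r)=\int_\R w(u)u^{-1}\sin(2ru)\,du$ is a Dirichlet integral, and tends to $\pi w(0)$ as $r\to\infty$. Hence
\[
\lim_{c\to0}\frac{\sigma_i(c)}c=\pi w(0),\qquad\lim_{c\to0}\frac{\tau_i(c)}c=\frac{\pi w(0)+S(1)}2.
\]
Since $w\le w(0)$ is not constant, $S(1)=\int_\R w(u)\sinc^2u\,du<\pi w(0)$. This proves the first inequality.

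The same computation with $\bar g$ gives $\bar\sigma_i(c)/c\to\pi w(0)N/\bar N$, where $\bar N=\int_\Lambda\bar g\,d\Omega\,dy$. Suppose $\alpha_1<\alpha_d$. For $y$ slightly larger than $2\pi/\alpha_d$ we have $\theta_1\cot\theta_1<1<\theta_d\cot\theta_d$, that is, $g_1(y)<0<g_d(y)$. So $|g|<\bar g$ on a set of positive measure, and $N<\bar N$. This proves the second inequality.

For the last assertion, compare first the symbols and then the drifts. If all the $X_ah$ vanish, then so does $\partial_zh$, by taking a bracket, and $h$ is constant.\qed

\subsection{Proof of Corollary \ref{c:sym}}

Formula \eqref{eq:div} follows from $\dive_\omega X_a=X_ah$. Its first term is the sub-Laplacian of a complete contact structure with a smooth volume, and such an operator is essentially self-adjoint on $C_c^\infty$ \cite{Str}. Its second term is a real vector field, which is symmetric only if it vanishes. By \eqref{eq:polar},
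\[
2c\,\tau_i(c)-\sigma_i(c)=c^2\big[S(1)-S(1/c-1)\big].
\]
By Lemma~\ref{l:monotone} below, this has the sign of $2c-1$, for every $i$. The vector field therefore vanishes exactly when $c=1/2$ or $h$ is constant.\qed

\appendix

\section{The sign of the residual drift}\label{a:sign}

\begin{lemma}\label{l:monotone}
The function $S$ in \eqref{eq:S} is strictly increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $p\in\mS^{2d-1}$ and let $f(\theta)=|g(p,2\theta/\alpha_d)|$. By the formula for $S'$ and Fubini's theorem, it suffices to show that $\int_0^\infty f(\theta)\theta^{-1}\sin(s\theta)\,d\theta>0$ for every $s>0$.

Let $k$ be either $\sinc$ or $\psi$. It is non-negative and decreasing on $[0,\pi]$, and $k(1)\ge5/6$. For $\psi$, both facts follow from its integral representation. For $\theta\ge\pi$ we have $|k(\theta)|\le1.1/\theta$, since $|\psi(\theta)|\le3\sqrt{1+\theta^2}/\theta^3$. Consequently
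\[
|k(a\theta)|\le k(a),\qquad|k(\theta)|\le\sqrt2\,k(1)/\theta,\qquad\text{for }0<a\le1,\ \theta\ge\pi.
\]
By \eqref{eq:factor}, each $-g_\ell(2\theta/\alpha_d)$ is a positive multiple of a product of factors $k(a\theta)$, with $a=\alpha_j/\alpha_d$. At least two factors have $a=1$, and one of them is $\sinc\theta$. Thus $f$ is smooth and decreasing on $[0,\pi]$, with $f(1)>0=f(\pi)$, and $f(\theta)\le2f(1)/\theta^2$ for $\theta\ge\pi$.

The sine integral $\Si(r)=\int_0^r\sinc$ satisfies $\Si(r)\ge0.9\min(r,1)$ for $r\ge0$. Indeed, $\Si(r)\ge r-r^3/18$, the function $\Si$ increases on $[0,\pi]$, and its minimum on $[\pi,\infty)$ is $\Si(2\pi)>1$. Put $m=\min(s,1)$. Integrating by parts on $[0,\pi]$, and using $|\sin(s\theta)|/\theta\le m$ on $[\pi,\infty)$, we get
\[
\int_0^\infty f(\theta)\frac{\sin(s\theta)}\theta\,d\theta\ge\int_1^\pi(-f'(\theta))\Si(s\theta)\,d\theta-m\int_\pi^\infty f(\theta)\,d\theta\ge\Big(0.9-\frac2\pi\Big)mf(1)>0.\qedhere
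\]
\end{proof}

\end{document}
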